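\documentclass[12pt, reqno]{amsart}
\usepackage{amsmath,amsfonts,amssymb}
\usepackage[margin=1in,footskip=0.25in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title{A short proof of phase retrieval for nilpotent groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
F\"uhr and Oussa showed that every irreducible representation of a simply connected nilpotent Lie group has a vector that does phase retrieval and has the full support property. We give a short proof by Baire's theorem, which needs neither induction on the dimension nor the theories of Kirillov and Mackey. It shows that a generic vector does phase retrieval from every set of positive measure.

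A separate short argument proves their theorem on finite $p$-groups, with no restriction on the exponent or the size of the group.
\end{abstract}
\maketitle

\noindent \textbf{\small Keywords:} {\small phase retrieval; nilpotent Lie group; analytic vector; Baire category; finite nilpotent group}

\noindent \textbf{\small AMS Subject Classification:} {\small 42C15; 22E27; 20C15; 94A12}

\section{Introduction}

Phase retrieval is the problem of determining a vector, up to a factor in the unit circle $\mathbb{T}$, from the moduli of its scalar products with a known family of vectors. Its formulation for frames goes back to \cite{BCE}, and \cite{GKR} surveys the subject.

The families considered here are group orbits. Let $\pi$ be a representation of a locally compact group $G$ on a Hilbert space $\mathcal{H}_\pi$. All representations are unitary and strongly continuous, and scalar products are linear in the first argument. For $f,\eta \in \mathcal{H}_\pi$ write
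\[
V_\eta f(x) = \langle f, \pi(x)\eta\rangle, \qquad x \in G.
\]
The vector $\eta$ \textbf{does phase retrieval} if $|V_\eta f| = |V_\eta h|$ implies $f \in \mathbb{T}h$. It has the \textbf{full support property} if, for each $f \neq 0$, the zeros of $V_\eta f$ form a Haar null set.

F\"uhr and Oussa \cite[Section 2]{FO} proved that a vector with both properties exists whenever $G$ is a connected, simply connected nilpotent Lie group and $\pi$ is irreducible. They argue by induction on $\dim G$. Kirillov's lemma and Mackey's theory realize $\pi$ on a space of vector-valued functions, and both properties are then carried through explicit formulae for the matrix coefficients. We know of no other proof in the literature. A finite version of this method \cite[Section 3]{FO} covers the $p$-groups of exponent $p$ and size at most $p^{2+p/2}$. Other results concern finite Heisenberg groups \cite{BF}, projective representations of finite abelian groups \cite{LJBCH}, further finite groups \cite{BFO,Cheng}, and continuous wavelet transforms \cite{Fuehr}.

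Like the proof in \cite{FO}, ours uses the classical case of the Heisenberg groups. We recall the standard argument for it; compare \cite{GKR}.

\begin{example}[The Heisenberg groups] \label{ex:Heisenberg}
For $z=(p,q) \in \mathbb{R}^{2d}$ and $f \in L^2(\mathbb{R}^d)$ let $\varrho(z)f(t) = e^{2\pi i q\cdot t}f(t-p)$. These operators satisfy $\varrho(w)^{-1}\varrho(z)\varrho(w) = \omega(z,w)\varrho(z)$ with $\omega(z,w) \in \mathbb{T}$, as well as the orthogonality relations \cite[Theorem 3.2.1]{Gr}
\begin{equation} \label{eqn:Moyal}
\int_{\mathbb{R}^{2d}} \langle f_1,\varrho(z)\eta_1\rangle \overline{\langle f_2,\varrho(z)\eta_2\rangle}\,dz = \langle f_1,f_2\rangle \overline{\langle \eta_1,\eta_2\rangle}.
\end{equation}
\emph{If $\langle \eta,\varrho(w)\eta\rangle \neq 0$ for a dense set of $w$, then $\eta$ does phase retrieval for $\varrho$.} Indeed, \eqref{eqn:Moyal} gives
\[
\int_{\mathbb{R}^{2d}} \omega(z,w)\,|\langle f,\varrho(z)\eta\rangle|^2\,dz = \langle f,\varrho(w)f\rangle\, \overline{\langle \eta,\varrho(w)\eta\rangle}.
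\]
So if the coefficients of $f$ and $h$ have equal moduli, then $\langle f,\varrho(w)f\rangle = \langle h,\varrho(w)h\rangle$ on a dense set, and by continuity everywhere. Now \eqref{eqn:Moyal} yields $\|f\|^4 = |\langle f,h\rangle|^2 = \|h\|^4$, and therefore $f \in \mathbb{T}h$.
\end{example}

\subsection{Main contributions of this paper}

We reprove the main results of \cite{FO} in the following stronger forms.
\begin{itemize}
\item For an irreducible representation of a connected nilpotent Lie group, a generic vector does phase retrieval from every set of positive measure. In particular, it does phase retrieval and has the full support property (Theorem \ref{thm:main}).
\item For an irreducible representation of any finite nilpotent group, almost every vector does phase retrieval (Corollary \ref{cor:finite}).
\end{itemize}

The idea in the Lie case is to add to $\eta$ a small, distant copy $\varepsilon\pi(g^{-1})\xi$ of a test vector $\xi$. At the points $xg$, with $x$ near the identity, the new coefficient of $f$ is close to $\varepsilon\langle f,\xi\rangle + \langle f,\pi(xg)\eta\rangle$. Outside the abelian and Heisenberg cases, one commutator shows that many of the vectors $\pi(xg)\eta$ can be made almost orthogonal. The second term is then small for some $x$, and $|\langle f,\xi\rangle|$ can be read off approximately. Baire's theorem takes care of all test vectors at once.

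The closest precedent for this method is Oussa's construction of almost Parseval orbit frames \cite{Oussa}. It stores vectors at distant points of an orbit, retrieves them by a condition like Lemma \ref{lem:dichotomy}(b) below, and treats the Heisenberg case separately. What we add is the application to phase retrieval, through analytic vectors and a category argument. The decay of matrix coefficients that we need is a special case of known results \cite{HM}, but we prove it directly. Combining such perturbations with Baire's theorem is standard in the theory of hypercyclic operators \cite{BM}.

For finite groups we use the maximal span property, a familiar sufficient condition for phase retrieval \cite{LJBCH}. We have not been able to compare Section \ref{sec:finite} with Cheng's paper \cite{Cheng}, and claim no priority over it.

\section{Nilpotent Lie groups}

In this section $G$ is a connected Lie group with Lie algebra $\mathfrak{g}$ and left Haar measure $\mu$. We begin by merging the two properties of interest into one.

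\begin{definition}
A vector $\eta \in \mathcal{H}_\pi$ is \textbf{determining} if $f \in \mathbb{T}h$ holds whenever $|V_\eta f| = |V_\eta h|$ on a set of positive measure.
\end{definition}

A determining vector does phase retrieval. Taking $h=0$ shows that it also has the full support property.

\begin{remark} \label{rem:analytic}
A vector $\eta$ is \textbf{analytic} if $x \mapsto \pi(x)\eta$ is real-analytic on $G$. The analytic vectors form a $\pi(G)$-invariant subspace. By Nelson's theorem \cite{Nelson}, this subspace is dense, for every representation of every Lie group. A real-analytic function on the connected manifold $G$ either vanishes identically or is nonzero almost everywhere; see e.g.\ \cite{Mityagin}. Hence, if $\eta$ is analytic and $|V_\eta f|^2 = |V_\eta h|^2$ on a set of positive measure, then this equality holds on all of $G$.
\end{remark}

The next lemma is the only place where nilpotency is used. Weak convergence of operators refers to the weak operator topology.

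\begin{lemma} \label{lem:dichotomy}
Let $\pi$ be an irreducible representation of a connected nilpotent Lie group $G$. Then at least one of the following holds.
\begin{enumerate}
\item[(a)] Every nonzero analytic vector does phase retrieval.
\item[(b)] There are $W \in \mathfrak{g}$ and a sequence $(g_n)$ in $G$ such that, for every real $s \neq 0$,
\[
\pi\big(g_n^{-1}\exp(sW)g_n\big) \to 0 \quad \text{weakly, as } n \to \infty.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
Neither statement changes on passing to $G/\ker\pi$, so we assume that $\pi$ is faithful. Let $\mathfrak{z}$ be the center of $\mathfrak{g}$. By Schur's lemma there is a linear form $\lambda$ on $\mathfrak{z}$ with $\pi(\exp Z) = e^{2\pi i\lambda(Z)}\,\mathrm{id}$. Faithfulness makes $\lambda$ injective, so $\dim\mathfrak{z} \le 1$.

If $\mathfrak{g}$ is abelian, then $\dim\mathcal{H}_\pi = 1$ and (a) is trivial. If $\mathfrak{g}$ has step two, it is a Heisenberg algebra, since its center is one-dimensional. The Stone--von Neumann theorem \cite[Section 9.3]{Gr} then identifies $\mathcal{H}_\pi$ with $L^2(\mathbb{R}^d)$ in such a way that $\pi(x) \in \mathbb{T}\varrho(z(x))$, for a continuous surjection $z : G \to \mathbb{R}^{2d}$. If $\eta \neq 0$ is analytic, then $V_\eta\eta$ is analytic and nonzero at the identity, hence nonzero on a dense set. Thus Example \ref{ex:Heisenberg} gives (a).

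Now let $\mathfrak{g}$ have step at least three. The last nonzero term of the lower central series contains a bracket $[X',[X,W]] \neq 0$ with $Y = [X,W]$ in the preceding term. Thus $[\mathfrak{g},Y] \subset \mathfrak{z}$, and we may scale $X'$ so that $\lambda([X',Y]) = 1$. For $t \neq 0$ put $U_t = \pi(\exp(-X'/(2t)))$. Then
\[
U_t^{-1}\pi(\exp tY)U_t = \pi\big(\exp(tY + \tfrac12[X',Y])\big) = -\pi(\exp tY).
\]
As in the usual proof of the Riemann--Lebesgue lemma, it follows for all $v,w \in \mathcal{H}_\pi$ that
\[
2\langle \pi(\exp tY)v,w\rangle = \langle \pi(\exp tY)v,w\rangle - \langle \pi(\exp tY)U_tv,U_tw\rangle \to 0 \qquad (|t| \to \infty),
\]
because $U_t \to \mathrm{id}$ strongly. Finally let $g_n = \exp(-nX)$. Since $[X,Y]$ and $[W,Y]$ are central,
\[
g_n^{-1}\exp(sW)g_n = \exp\big(sW + snY + \tfrac12 sn^2[X,Y]\big) \in \exp(sW)\exp(snY)\exp(\mathfrak{z}).
\]
Under $\pi$, the first factor on the right is a fixed operator, the second tends weakly to zero if $s \neq 0$, and the third is a scalar of modulus one. This proves (b).
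\end{proof}

We can now prove the theorem of F\"uhr and Oussa.

\begin{theorem} \label{thm:main}
Let $\pi$ be an irreducible representation of a connected nilpotent Lie group $G$. Then the determining vectors form a dense $G_\delta$ subset of $\mathcal{H}_\pi$. In particular, some vector does phase retrieval and has the full support property.
\end{theorem}

\begin{proof}
By Baire's theorem, it suffices to write the set of non-determining vectors as a countable union of closed sets with empty interior.

\medskip\noindent
\textbf{Step 1: The exceptional sets.}
Since $\pi$ is irreducible, $\mathcal{H}_\pi$ is separable. Fix a countable dense set $D \subset \mathcal{H}_\pi$ of analytic vectors, and compact sets $C_1 \subset C_2 \subset \cdots$ with union $G$. For $\xi \in D$ and $m \ge 1$, let $B(\xi,m)$ be the set of all $\eta \in \mathcal{H}_\pi$ for which there are $f,h$ of norm at most one with
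\begin{gather}
|\langle f,\xi\rangle| \ge |\langle h,\xi\rangle| + 1/m, \label{eqn:separated}\\
\mu\{x \in C_m : |V_\eta f(x)| = |V_\eta h(x)|\} \ge 1/m. \label{eqn:agree}
\end{gather}
We call $f,h$ \emph{witnesses} for $\eta$. By \eqref{eqn:separated} we have $f \notin \mathbb{T}h$, so $\eta$ is not determining.

Conversely, suppose that $f \notin \mathbb{T}h$ and $|V_\eta f| = |V_\eta h|$ on a set of positive measure. The continuous functions $|\langle f,\cdot\rangle|$ and $|\langle h,\cdot\rangle|$ are distinct, so they differ at some $\xi \in D$. After scaling $f,h$ by a common factor, and exchanging them if necessary, we see that $\eta \in B(\xi,m)$ for large $m$. Hence the union of the sets $B(\xi,m)$ is exactly the set of non-determining vectors. From now on we fix $B = B(\xi,m)$.

\medskip\noindent
\textbf{Step 2: $B$ is closed.}
Let $\eta_n \to \eta$, where $\eta_n \in B$ has witnesses $f_n,h_n$, and let $E_n \subset C_m$ be the corresponding set in \eqref{eqn:agree}. Passing to a subsequence, we may assume that $f_n \to f$ and $h_n \to h$ weakly. Then $f,h$ have norm at most one and satisfy \eqref{eqn:separated}. Moreover $V_{\eta_n}f_n \to V_\eta f$ and $V_{\eta_n}h_n \to V_\eta h$ pointwise. Hence $|V_\eta f| = |V_\eta h|$ on $\bigcap_k\bigcup_{n \ge k}E_n$, and this set has measure at least $1/m$ because $\mu(C_m) < \infty$. Thus $\eta \in B$.

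\medskip\noindent
\textbf{Step 3: $B$ has empty interior.}
Since analytic vectors are dense, it is enough to show that no analytic $\eta \neq 0$ is an interior point of $B$. In case (a) of Lemma \ref{lem:dichotomy}, Remark \ref{rem:analytic} shows that $\eta$ is determining, so $\eta \notin B$. In case (b), fix $\varepsilon > 0$ and consider the analytic vectors
\[
\eta_n = \eta + \varepsilon\,\pi(g_n^{-1})\xi,
\]
which have distance $\varepsilon\|\xi\|$ from $\eta$. We show that $\eta_n \notin B$ for large $n$.

Choose an integer $N$ with $\varepsilon\sqrt{N} > 4m\|\eta\|$. Then choose distinct reals $s_1,\ldots,s_N$ so small that the elements $x_k = \exp(s_kW)$ satisfy $\|\pi(x_k)\xi - \xi\| \le 1/(4m)$. Put $v_{n,k} = \pi(x_kg_n)\eta$. For $k \neq l$, condition (b) gives
\[
\langle v_{n,k},v_{n,l}\rangle = \big\langle \pi\big(g_n^{-1}\exp((s_k-s_l)W)g_n\big)\eta,\eta\big\rangle \to 0,
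\]
and therefore
\begin{equation} \label{eqn:limit}
S_n := \Big(\sum_{k,l=1}^N |\langle v_{n,k},v_{n,l}\rangle|\Big)^{1/2} \longrightarrow \sqrt{N}\,\|\eta\| < \frac{N\varepsilon}{4m}.
\end{equation}
For any $f$ of norm at most one, a suitable choice of $c_k \in \mathbb{T}$ shows that
\begin{equation} \label{eqn:Bessel}
\sum_{k=1}^N |\langle f,v_{n,k}\rangle| = \Big\langle f,\sum_{k=1}^N c_kv_{n,k}\Big\rangle \le \Big\|\sum_{k=1}^N c_kv_{n,k}\Big\| \le S_n.
\end{equation}

Suppose that $\eta_n \in B$, with witnesses $f,h$. By \eqref{eqn:agree} and Remark \ref{rem:analytic}, $|V_{\eta_n}f| = |V_{\eta_n}h|$ everywhere. At the point $x_kg_n$ this reads
\[
\big|\langle f,v_{n,k}\rangle + \varepsilon\langle f,\pi(x_k)\xi\rangle\big| = \big|\langle h,v_{n,k}\rangle + \varepsilon\langle h,\pi(x_k)\xi\rangle\big|.
\]
The triangle inequality, \eqref{eqn:separated} and the choice of $x_k$ now give
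\[
|\langle f,v_{n,k}\rangle| + |\langle h,v_{n,k}\rangle| \ge \varepsilon\big(|\langle f,\pi(x_k)\xi\rangle| - |\langle h,\pi(x_k)\xi\rangle|\big) \ge \frac{\varepsilon}{2m}.
\]
Summing over $k$ and applying \eqref{eqn:Bessel} to $f$ and $h$, we obtain $S_n \ge N\varepsilon/(4m)$. By \eqref{eqn:limit}, this fails for large $n$.
\end{proof}

\section{Finite nilpotent groups} \label{sec:finite}

This section is independent of the previous one. A representation of a finite group $G$ is \textbf{monomial} if it is induced from a one-dimensional character of a subgroup. All we need to know about finite nilpotent groups is that their irreducible representations are monomial \cite[Section 8.5, Theorem 16]{Serre}.

We identify $\mathcal{H}_\pi$ with $\mathbb{C}^d$ and write $w \otimes v = w\overline{v}^{\,T}$ for the operator $u \mapsto \langle u,v\rangle w$. A vector $\eta$ has the \textbf{maximal span property} if the operators $\pi(x)\eta \otimes \pi(x)\eta$, $x \in G$, span $\mathbb{C}^{d\times d}$. Such a vector does phase retrieval. Indeed, $|V_\eta f| = |V_\eta h|$ says that $\langle Af,f\rangle = \langle Ah,h\rangle$ for each of these operators $A$. The same then holds for all $A$, so $f \otimes f = h \otimes h$.

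We first solve the easier problem in which the two tensor factors may differ.

\begin{lemma} \label{lem:two_vectors}
Let $\pi$ be an irreducible monomial representation of a finite group $G$. There are $v,w \in \mathbb{C}^d$ such that the operators $\pi(x)w \otimes \pi(x)v$, $x \in G$, span $\mathbb{C}^{d\times d}$.
\end{lemma}

\begin{proof}
Write $\pi = \mathrm{ind}_M^G\chi$ with $\dim\chi = 1$, so that $d = [G:M]$. Pick $v \neq 0$ with $\pi(y)v = \chi(y)v$ for all $y \in M$.

Suppose that an irreducible representation $\sigma$ of $M$ occurs $r$ times in $\pi|_M$. By Frobenius reciprocity, $\pi$ occurs $r$ times in $\mathrm{ind}_M^G\sigma$, which has dimension $d\dim\sigma$. Hence $r \le \dim\sigma$. So $\pi|_M$ is a direct summand of the regular representation of $M$, and it has a cyclic vector $w$.

Let $L$ be the span in the statement. For $y \in M$ we have $\pi(y)w \otimes \pi(y)v = \overline{\chi(y)}\,(\pi(y)w \otimes v)$, so $L$ contains $\mathbb{C}^d \otimes v$. Being invariant under conjugation by $\pi(G)$, it contains $\mathbb{C}^d \otimes \pi(x)v$ for all $x \in G$. The vectors $\pi(x)v$ span $\mathbb{C}^d$, and hence $L = \mathbb{C}^{d\times d}$.
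\end{proof}

\begin{theorem} \label{thm:monomial}
For an irreducible monomial representation of a finite group, almost every vector has the maximal span property.
\end{theorem}

\begin{proof}
Take $v,w$ from Lemma \ref{lem:two_vectors}, and choose $x_1,\ldots,x_{d^2} \in G$ for which the operators $\pi(x_j)w \otimes \pi(x_j)v$ form a basis. For $a,b \in \mathbb{C}^d$, regard the matrices $\pi(x_j)\,ab^T\pi(x_j)^{-1}$ as $d^2$ vectors in $\mathbb{C}^{d^2}$, and let $P(a,b)$ be their determinant. Then $P$ is a polynomial with $P(w,\overline{v}) \neq 0$. An invertible linear substitution shows that $P(s+it,s-it)$ is a nonzero polynomial in $(s,t)$, so it is nonzero almost everywhere on $\mathbb{R}^d \times \mathbb{R}^d$. Thus $P(\eta,\overline{\eta}) \neq 0$ for almost every $\eta \in \mathbb{C}^d$, and each such $\eta$ has the maximal span property.
\end{proof}

\begin{corollary} \label{cor:finite}
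For every irreducible representation of a finite nilpotent group, and in particular of a finite $p$-group, almost every vector does phase retrieval.
\end{corollary}

\section*{Concluding remarks}

The proof of Theorem \ref{thm:main} does not name a vector. In this respect the longer argument of \cite{FO} gives more, since it shows that Gaussians do phase retrieval in a suitable realization of $\pi$.

On the other hand, Steps 1--3 apply to any representation of a connected Lie group on a separable Hilbert space that satisfies condition (b) of Lemma \ref{lem:dichotomy}. For example, let $G$ be connected, simple and noncompact with finite center, and let $\pi$ be irreducible and nontrivial. Its matrix coefficients vanish at infinity \cite{HM}. Following \cite{Oussa}, take a restricted root vector $W \neq 0$ and $H \in \mathfrak{g}$ with $[H,W] = W$, and put $g_n = \exp(-nH)$. For $s \neq 0$ the elements $g_n^{-1}\exp(sW)g_n = \exp(se^nW)$ leave every compact set, so (b) holds. Hence a generic vector is determining for these representations as well.

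\begin{thebibliography}{99}

\bibitem{BCE} R.~Balan, P.~Casazza, and D.~Edidin. On signal reconstruction without phase. \emph{Appl. Comput. Harmon. Anal.}, 20:345--356, 2006.

\bibitem{BFO} D.~Bartusel, H.~F\"uhr, and V.~Oussa. Phase retrieval for affine groups over prime fields. \emph{Linear Algebra Appl.}, 677:161--193, 2023.

\bibitem{BM} F.~Bayart and \'E.~Matheron. \emph{Dynamics of Linear Operators}. Cambridge University Press, 2009.

\bibitem{BF} I.~Bojarovska and A.~Flinth. Phase retrieval from Gabor measurements. \emph{J. Fourier Anal. Appl.}, 22:542--567, 2016.

\bibitem{Cheng} C.~Cheng. On the phase retrievability of irreducible representations of finite groups. \emph{Linear Algebra Appl.}, 714:64--95, 2025.

\bibitem{Fuehr} H.~F\"uhr. Phase retrieval for wavelet transforms in arbitrary dimensions. Preprint, arXiv:2612.03844, 2026.

\bibitem{FO} H.~F\"uhr and V.~Oussa. Phase retrieval for nilpotent groups. \emph{J. Fourier Anal. Appl.}, 29, Article 47, 2023. arXiv:2201.08654.

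\bibitem{Gr} K.~Gr\"ochenig. \emph{Foundations of Time-Frequency Analysis}. Birkh\"auser, 2001.

\bibitem{GKR} P.~Grohs, S.~Koppensteiner, and M.~Rathmair. Phase retrieval: uniqueness and stability. \emph{SIAM Rev.}, 62:301--350, 2020.

\bibitem{HM} R.~E. Howe and C.~C. Moore. Asymptotic properties of unitary representations. \emph{J. Funct. Anal.}, 32:72--96, 1979.

\bibitem{LJBCH} L.~Li, T.~Juste, J.~Brennan, C.~Cheng, and D.~Han. Phase retrievable projective representation frames for finite abelian groups. \emph{J. Fourier Anal. Appl.}, 25:86--100, 2019.

\bibitem{Mityagin} B.~S. Mityagin. The zero set of a real analytic function. \emph{Math. Notes}, 107:529--530, 2020.

\bibitem{Nelson} E.~Nelson. Analytic vectors. \emph{Ann. of Math. (2)}, 70:572--615, 1959.

\bibitem{Oussa} V.~Oussa. Near-Parseval orbit frames for irreducible unitary representations: from mixing and expansion. Preprint, arXiv:2608.15182, 2026.

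\bibitem{Serre} J.-P. Serre. \emph{Linear Representations of Finite Groups}. Springer, 1977.

\end{thebibliography}

\end{document}
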